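\documentclass[12pt,a4paper]{amsart}

\usepackage[a4paper,hmargin=30mm]{geometry}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corollaryletter}[theoremletter]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hec}{\mathcal{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\expr}[1]{\mathbf{#1}}
\newcommand{\DL}{\mathcal{L}}
\newcommand{\DR}{\mathcal{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\ul}[1]{\,\underline{#1}\,}

\title[An $H_3$ relation without lower terms]{An $H_3$ relation without lower terms in the diagrammatic Hecke category}
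\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the three-color relation of type $H_3$ can be written with no lower terms and no coefficients: the Zamolodchikov cycle $\gamma$, taken at the usual base point, satisfies $\gamma^2=\gamma$. This equality of two diagrams completes the Elias--Williamson presentation of the Hecke category, and it can replace the relations found by computer by Nechitailo and by Sandvik. The proof is by hand. It identifies $\gamma$ with the projector onto the indecomposable Soergel bimodule of the longest element. We also prove that this projector is a composite of braid morphisms in every finite Coxeter group.
\end{abstract}

\maketitle

\section{Introduction}

The Hecke category of a Coxeter system categorifies its Hecke algebra. Elias and Williamson \cite{EW16} described it by planar diagrams, subject to relations in one, two and three colors. A path in the graph of reduced expressions of an element gives a \emph{rex morphism}, and the three-color relations compare the two paths around the Zamolodchikov cycle of a finite parabolic subgroup of rank three.

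Outside type $H_3$, the endpoints can be chosen so that the two rex morphisms are equal. In type $H_3$ a computer search showed that there is no such choice, and the relation was left in the form
\[P_L-P_R=\text{lower terms},\]
see \cite[\S1.4.3]{EW16}. The right-hand side was determined only recently. Nechitailo \cite{Nec26} expanded it in double leaves, with $43424$ nonzero polynomial coefficients. Sandvik \cite{San26} chose other endpoints, obtained $125$ double leaves, and rewrote their sum as twice a difference of two thick diagrams. Both results rest on computer calculations. We show that the lower terms can be avoided altogether, and that no computer is needed.

Let $m_{st}=5$, $m_{tu}=3$ and $m_{su}=2$. As in \cite{EW16,Nec26}, take the reduced expressions
\[\expr{x}=utstuststuststs,\qquad \expr{y}=ststsutstsutstu\]
of the longest element $w_0$, and let $P_L,P_R\colon\expr x\to\expr y$ be the two halves of the Zamolodchikov cycle (Table~\ref{tab}). With a bar denoting the vertical flip, the whole cycle is
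\[\gamma=P_R\circ\overline{P_L}\colon\expr y\longrightarrow\expr y.\]
Let $\tL$ be the localization functor on the category defined by the one-color and two-color relations alone.

\begin{theoremletter}\label{th:A}
For the geometric realization of $H_3$, the morphism $\gamma$ acts on the Bott--Samelson bimodule $B_{\expr y}$ as the projector onto its summand $B_{w_0}$. For every balanced realization of $H_3$ over a commutative domain, with nonzero simple roots,
\[\tL(\gamma\circ\gamma)=\tL(\gamma).\]
\end{theoremletter}

We also obtain a shorter relation without lower terms, whose two sides have $22$ and $30$ vertices other than $4$-valent ones, and a closed formula for the lower terms in $P_L-P_R$ (Corollary~\ref{cor:rel}). By the search just mentioned, some lengthening of the two halves, which have $16$ such vertices each, is unavoidable. We do not claim that $22$ and $30$ are minimal.

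Now let $(W,S)$ be a Coxeter system of finite rank, and let $\mathfrak h$ be a balanced realization over a commutative domain $\Bbbk$. As in \cite{EW23}, assume that the simple roots are nonzero and that the required two-colored Jones--Wenzl projectors exist and are rotatable. Put $R=\operatorname{Sym}(\mathfrak h^*)$ and $Q=\operatorname{Frac}(R)$.

\begin{corollaryletter}\label{cor:B}
Define $\Hec_{BS}(W)$ by the relations of \cite{EW16}, taking $\gamma^2=\gamma$ as the three-color relation of each parabolic subgroup of type $H_3$.
\begin{enumerate}
\item Localization defines a monoidal functor $\Lambda\colon\Hec_{BS}(W)\to(\Omega_QW)_\oplus$, and the double leaves are linearly independent over $R$.
\item If $\mathfrak h$ is Demazure surjective, the double leaves are a basis and $\Lambda$ is faithful. In particular, the double leaf expansions of \cite{Nec26} and \cite{San26} hold in $\Hec_{BS}(W)$.
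\item If moreover $\Bbbk$ is complete local, the split Grothendieck ring of the additive graded Karoubi envelope of $\Hec_{BS}(W)$ is the Hecke algebra of $W$.
\end{enumerate}
\end{corollaryletter}

The mechanism behind Theorem~\ref{th:A} is present in every finite type. Call a path of reduced expressions of $w_0$ \emph{full} if, for each $r\in S$, it visits an expression ending in $r$.

\begin{theoremletter}\label{th:C}
Let $W$ be any finite Coxeter group, with its geometric realization. The rex morphism of a concatenation of at least $2\ell(w_0)$ full paths is the projection onto $B_{w_0}$ followed by the inclusion of $B_{w_0}$. In particular, it depends only on the endpoints.
\end{theoremletter}

In type $A$, Elias \cite{Eli16} expressed this projector by a much shorter path, using the Manin--Schechtman orientation. He conjectured an analogue in type $B$ and observed that suitable orientations do not exist in types $H_3$ and $D_4$. Theorem~\ref{th:C} needs no orientation. It is also a weak form, for $w_0$ in any finite type, of Libedinsky's forking path conjecture; see \cite{Lib17,Jim23}.

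The idea of the proofs is as follows. Along a path, a summand $B_x(n)$ can turn into a different summand only by increasing its shift $n$. It is forced to change whenever the path demands a descent which $x$ does not have, and only $w_0$ has all descents. In type $H_3$ we find two places on the cycle between which the shift must increase by $3$, although there is room only for an increase of $2$. To find them we use singular Bott--Samelson bimodules \cite{Wil11}, in the spirit of the singular rex moves of \cite{EKLP24}.

Section~\ref{sec:setup} fixes notation and describes the paths. Section~\ref{sec:comp} contains the one computation that we need, and Section~\ref{sec:proofs} proves the statements about bimodules. In Section~\ref{sec:con} we pass to other realizations and deduce Corollary~\ref{cor:B}.

\section{Setup}\label{sec:setup}

\subsection{The geometric realization}
Until Section~\ref{sec:con}, $(W,S)$ is a finite Coxeter system with its geometric realization over $\mathbb R$. Thus $R=\mathbb R[\alpha_r\mid r\in S]$ with $\deg\alpha_r=2$. We write $\partial_r=\alpha_r^{-1}(1-r)$ and $M(n)^i=M^{i+n}$. Bimodule maps have degree zero unless stated otherwise.

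For $L\subset S$, let $w_L$ be the longest element of $W_L$, let $\pi_L$ be the product of its positive roots, and put $B_L=R\otimes_{R^L}R(\ell(w_L))$. For an expression $\expr w=(r_1,\dots,r_n)$ put
\[B_{\expr w}=B_{r_1}\otimes_R\dots\otimes_RB_{r_n}=R\otimes_{R^{r_1}}R\otimes\dots\otimes_{R^{r_n}}R(n),\]
and write $1^{\otimes}=1\otimes\dots\otimes1$.

In the Hecke algebra, $H_x$ is the standard basis and $b_x=\sum_zh_{z,x}H_z$ is the Kazhdan--Lusztig basis, with $b_r=H_r+v$. The coefficient of $v$ in $h_{z,x}$ is $\mu(z,x)$. We put $b_L=b_{w_L}$ and $[n]=v^{n-1}+v^{n-3}+\dots+v^{1-n}$. The left and right descent sets of $x$ are $\DL(x)$ and $\DR(x)$. The \emph{constituents} of an element $h$ are the $x$ such that $b_x$ occurs in $h$.

We use the following results of \cite{Soe07,EW14,KL79}; see also \cite{EMTW20}.
\begin{enumerate}
\item[(S1)] The indecomposable Soergel bimodules are the $B_x(n)$, and the class of $B_x(n)$ is $v^nb_x$. The lowest nonzero degree of $B_x$ is $-\ell(x)$, and $B_{w_L}=B_L$.
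\item[(S2)] The left $R$-module $\bigoplus_n\Hom(B_x,B_y(n))$ is free of graded rank $\sum_zh_{z,x}h_{z,y}$.
\item[(S3)] There is a duality $\DD$ with $\DD(B_x(n))\cong B_x(-n)$. It fixes the $B_{\expr w}$ and flips diagrams vertically.
\item[(K1)] If $r\in\DR(x)$, then $b_xb_r=[2]b_x$. Otherwise $b_xb_r=b_{xr}+\sum\mu(z,x)b_z$, summed over $z<x$ with $r\in\DR(z)$. Hence $hb_r=[2]h$ if and only if $r$ is a right descent of every constituent of $h$.
\item[(K2)] If $x<y$, $\mu(x,y)\neq0$ and $r\in\DR(y)\setminus\DR(x)$, then $y=xr$.
\end{enumerate}
The last two statements also hold with left and right exchanged.

\subsection{Rex morphisms and their localization}
Let $\expr w=(r_1,\dots,r_n)$ be a reduced expression of $w_L$. The extension $R^L\subset R$ is Frobenius, with trace
\[\partial_L=\partial_{r_1}\cdots\partial_{r_n}=\pi_L^{-1}\sum_{x\in W_L}(-1)^{\ell(x)}x.\]
Choose homogeneous dual bases $(c_j)$ and $(c_j^*)$. There are standard maps $\iota_{\expr w}\colon B_L\to B_{\expr w}$ and $p_{\expr w}\colon B_{\expr w}\to B_L$, given by
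\begin{align}
\iota_{\expr w}(f\otimes g)&=f\otimes1\otimes\dots\otimes1\otimes g,\notag\\
p_{\expr w}(f_0\otimes\dots\otimes f_n)&=\sum_jf_0\,\partial_{r_1}\bigl(f_1\,\partial_{r_2}(\cdots f_{n-1}\,\partial_{r_n}(f_nc_j))\bigr)\otimes c_j^*.\label{eq:p}
\end{align}
The second is right $R$-linear because $\sum_jc_j\otimes c_j^*$ commutes with $R$. Both preserve $1^\otimes$, so $p_{\expr w}\iota_{\expr w}=1$. For two reduced expressions of $w_L$ put
\[E_{\expr w,\expr w'}=\iota_{\expr w'}\circ p_{\expr w}\colon B_{\expr w}\longrightarrow B_{\expr w'}.\]
Thus $E_{\expr w,\expr w}$ is the projector onto $B_L$. For $|L|=2$ and $\expr w\ne\expr w'$, the map $E_{\expr w,\expr w'}$ is the image of the $2m$-valent vertex. A rex morphism is a composite of such vertices, tensored with identities. We use the same letter for a path, its diagram and its bimodule map.

For a subexpression $\expr e\in\{0,1\}^n$ of any expression $\expr w$, put
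\[w_i^{\expr e}=r_1^{e_1}\cdots r_i^{e_i},\qquad\zeta(\expr e)=\prod_{i=1}^nw_{i-1}^{\expr e}(\alpha_{r_i}),\]
and call $w_n^{\expr e}$ the endpoint of $\expr e$. The category $\Omega_QW$ has objects $r_w$ for $w\in W$, with $r_x\otimes r_y=r_{xy}$, $\operatorname{End}(r_w)=Q$, and no other nonzero morphisms. The monoidal functor $\tL$ of \cite{EW23} takes values in its additive closure, and sends $\expr w$ to $\bigoplus_{\expr e}r_{w_n^{\expr e}}$. The matrix of a $2m$-valent vertex with colors $L$ has, in row $\expr f$ and column $\expr e$, the entry
\begin{equation}\label{eq:matrix}
\begin{cases}\pi_L/\zeta(\expr f)&\text{if $\expr e$ and $\expr f$ have the same endpoint,}\\0&\text{otherwise.}\end{cases}
\end{equation}
On the bimodule side, give $Q\otimes_RB_{\expr w}$ the coordinates
\[(f_0\otimes\dots\otimes f_n)_{\expr e}=\zeta(\expr e)^{-1}\prod_{i=0}^nw_i^{\expr e}(f_i).\]
They are compatible with tensor products.

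\begin{lemma}\label{lem:matrix}
For every $L$, the matrix of $E_{\expr w,\expr w'}$ is \eqref{eq:matrix}. In particular, $\tL$ sends a rex morphism to the matrix of its bimodule map.
\end{lemma}

\begin{proof}
We have $\sum_jc_j^*\partial_L(c_jf)=f$ for all $f$, and the elements of $W_L$ are linearly independent over $Q$. Hence $\sum_jx(c_j)w(c_j^*)=\delta_{x,w}(-1)^{\ell(w)}\pi_L$ for $x,w\in W_L$. Expanding the Demazure operators in \eqref{eq:p}, we find that the map $f\otimes g\mapsto fw(g)$ sends $p_{\expr w}(m)$ to
\[\sum_{\expr e}(-1)^{\ell(w_n^{\expr e})}m_{\expr e}\sum_jw_n^{\expr e}(c_j)\,w(c_j^*)=\pi_L\sum_{w_n^{\expr e}=w}m_{\expr e}.\]
Finally, if $\expr f$ has endpoint $w$, then the $\expr f$-coordinate of $\iota_{\expr w'}(f\otimes g)$ is $fw(g)/\zeta(\expr f)$.
\end{proof}

\subsection{The relation}
From now on $W$ has type $H_3$ unless stated otherwise, and
\[I=\{s,t\},\qquad J=\{t,u\},\qquad K=\{s,u\}.\]
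A reduced word has no three consecutive letters in $K$. So the commutations $su\leftrightarrow us$ available in it are disjoint, and they give canonical isomorphisms. We suppress them, and count only the $6$-valent and $10$-valent vertices as \emph{moves}.

Table~\ref{tab} lists the moves $T_1,\dots,T_{16}$ of the path $\overline{P_L}\colon\expr y\to\expr x$. The word $\expr x$ is $\expr y$ read backwards, and $P_R\colon\expr x\to\expr y$ is obtained by reading every word of the table backwards. Its moves are denoted by $T_{17},\dots,T_{32}$. We take indices modulo $32$ and put $\gamma_{[a,b]}=T_b\cdots T_{a+1}T_a$, so that $\gamma=\gamma_{[1,32]}$.

\begin{table}[ht]
\centering
\begin{tabular}{rl@{\qquad\qquad}rl}
\toprule
1&$ststu\ul{ststs}utstu$&9&$sutusts\ul{tut}stsut$\\
2&$ststutsts\ul{tut}stu$&10&$sutustsuts\ul{utu}st$\\
3&$sts\ul{tut}stsutustu$&11&$suts\ul{utu}ststutst$\\
4&$stsuts\ul{utu}stustu$&12&$sutstu\ul{tstst}utst$\\
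5&$stsutstutsts\ul{utu}$&13&$u\ul{ststs}utstsutst$\\
6&$stsutstu\ul{tstst}ut$&14&$utsts\ul{tut}stsutst$\\
7&$stu\ul{ststs}utstsut$&15&$utstsuts\ul{utu}stst$\\
8&$s\ul{tut}ststutstsut$&16&$utstsutstu\ul{tstst}$\\
\bottomrule
\end{tabular}
\medskip
\caption{The move $T_k$ acts on the underlined part of word $k$. Up to commutations, the result is the next word.}\label{tab}
\end{table}

One short path occurs twice in $\gamma$. Put
\[\expr c=tu\;stst\;u\;tsts\;ut,\qquad\expr c'=tu\;sts\;utu\;sts\;ut.\]
Let $\sigma\colon u\expr c\to\expr cu$ carry the first letter across the five blocks of $\expr c$ in turn:
\begin{equation}\label{eq:sweep}
\begin{gathered}
u\cdot tu\to tu\cdot t,\qquad t\cdot stst\to stst\cdot s,\qquad s\cdot u\to u\cdot s,\\
s\cdot tsts\to tsts\cdot t,\qquad t\cdot ut\to ut\cdot u.
\end{gathered}
\end{equation}
Let $G\colon\expr cu\to\expr c'u$ be the move on the central $tut$ of $\expr c$, and put $\tau=G\sigma$. Writing $s\overline\tau=1_s\otimes\overline\tau$ and $\tau s=\tau\otimes1_s$, we read from the table that
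\[\gamma_{[4,8]}=s\overline\tau\colon s\expr c'u\to su\expr c,\qquad\gamma_{[21,25]}=\tau s\colon u\expr cs\to\expr c'us.\]

\begin{theorem}\label{th:main}
Let $\phi\colon\expr w\to\expr w'$ be a path of reduced expressions of $w_0$. Suppose that it contains, in this order, the segment $s\overline\tau$, a $10$-valent vertex on the first five or on the last five letters, and the segment $\tau s$. Then $\phi=E_{\expr w,\expr w'}$ as a bimodule map.
\end{theorem}

The theorem is proved in Sections~\ref{sec:comp} and~\ref{sec:proofs}. It has the following consequences.

\begin{corollary}\label{cor:rel}
We have $\gamma=E_{\expr y,\expr y}$ on $B_{\expr y}$. The following identities hold for bimodule maps, and hence after applying $\tL$:
\begin{align}
\gamma^2&=\gamma,\label{eq:rel1}\\
(\tau s)\circ\gamma_{[9,20]}\circ(s\overline\tau)&=(\tau s)\circ\overline{\gamma_{[21,40]}}\circ(s\overline\tau),\label{eq:rel2}\\
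P_L-P_R&=\sum_{k=1}^{32}\overline{\gamma_{[1,k-1]}}\,\bigl(1-\overline{T_k}T_k\bigr)\,\gamma_{[1,k-1]}\,(P_L-P_R).\label{eq:rel3}
\end{align}
\end{corollary}

\begin{proof}
The move $T_{16}$ acts on the last five letters, and $T_{32}$ acts on the first five. So Theorem~\ref{th:main} applies to $\gamma$, to $\gamma^2$, and to both sides of \eqref{eq:rel2}. It also gives $\gamma P_L=\gamma P_R$. The right-hand side of \eqref{eq:rel3} telescopes to $(1-\overline\gamma\gamma)(P_L-P_R)$, which is therefore $P_L-P_R$.
\end{proof}

By the two-color relations, $1-\overline{T_k}T_k$ is the negative of the non-identity part of a Jones--Wenzl projector, and so is a sum of maps through shorter expressions. Thus \eqref{eq:rel3} is a closed formula for the lower terms.

\begin{remark}
For any other base point on the cycle, the square of the cycle still contains $\gamma_{[4,25]}$, so its square and its cube are both the projector. We do not know whether the cycle itself is idempotent at every base point.
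\end{remark}

\section{Computation}\label{sec:comp}

The aim of this section is to prove the following.

\begin{proposition}\label{pro:key}
The map $\tau$ factors through a Soergel bimodule $U$ whose indecomposable summands $B_x(n)$ all satisfy $n\le1$ and $\DL(x)=\DR(x)=J$.
\end{proposition}

\subsection{Factoring $\sigma$}
Consider the bimodules
\begin{align*}
X&=R\otimes_{R^J}R^t\otimes_{R^I}R^s\otimes_{R^K}R^s\otimes_{R^I}R^t\otimes_{R^J}R\,(14),\\
Y&=R\otimes_{R^J}R^t\otimes_{R^I}R^t\otimes_{R^J}R\,(9).
\end{align*}
Define $j\colon X\to B_{\expr cu}$ on $f_0\otimes\dots\otimes f_5$ as follows. Put $f_0$ and $f_5$ in the two outer tensor factors, put $f_1,\dots,f_4$ in the four factors between consecutive blocks of $\expr c$, and put $1$ in all the others.

\begin{lemma}\label{lem:sweep}
There is a map $q\colon B_{u\expr c}\to X$ with $\sigma=jq$.
\end{lemma}

\begin{proof}
Write the $i$-th step of \eqref{eq:sweep} as $r_{i-1}\expr a_i\to\expr a_ir_i$, and let $L_i$ be its pair of colors. We omit grading shifts. Put $X_0=R$ and $X_i=X_{i-1}\otimes_{R^{L_i}}R^{r_i}$. Define maps of $(R,R^{r_i})$-bimodules $j_i\colon X_i\to B_{\expr a_1\cdots\expr a_i}$ by
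\[j_0=\mathrm{id},\qquad j_i(\xi\otimes f)=j_{i-1}(\xi)\otimes(1^\otimes f).\]
They are well defined because $R^{L_i}$ commutes with $B_{\expr a_i}$.

The outermost operator in \eqref{eq:p} for the word $r_{i-1}\expr a_i$ is $\partial_{r_{i-1}}$. Hence $m\mapsto p_{r_{i-1}\expr a_i}(1\otimes m)$ is a map of $(R^{r_{i-1}},R)$-bimodules
\[q_i\colon B_{\expr a_i}\longrightarrow R^{r_{i-1}}\otimes_{R^{L_i}}R.\]
It induces
\[1\otimes q_i\colon X_{i-1}\otimes_{R^{r_{i-1}}}B_{\expr a_i}\longrightarrow X_{i-1}\otimes_{R^{L_i}}R=X_i\otimes_{R^{r_i}}R.\]
The $i$-th step of $\sigma$ is a map
\[\sigma_i\colon B_{\expr a_1\cdots\expr a_{i-1}}\otimes_{R^{r_{i-1}}}B_{\expr a_i}\longrightarrow B_{\expr a_1\cdots\expr a_i}\otimes_{R^{r_i}}R,\]
and the formula for $\iota$ gives $\sigma_i\circ(j_{i-1}\otimes1)=(j_i\otimes1)\circ(1\otimes q_i)$. Tensor this with the remaining blocks and apply it for $i=1,\dots,5$. Since $X=X_5\otimes_{R^u}R$ and $j=j_5\otimes1$, the lemma follows.
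\end{proof}

\subsection{The class of $X$}
Call an element of the Hecke algebra \emph{flat} if it is a combination of the $b_x$ with coefficients in $\mathbb Z$. By (K1), if $h$ is flat and none of its constituents has right descent $r$, then $hb_r$ is flat. We will use repeatedly that only $w_0$ has three right descents, or three left descents.

\begin{lemma}\label{lem:class}
The bimodules $X$ and $Y$ are Soergel bimodules, and
\[[X]=z+[4]\,[Y],\]
where $z$ and $[Y]$ are flat and their constituents $x$ satisfy $\DL(x)=\DR(x)=J$.
\end{lemma}

\begin{proof}
We have $R\cong R^r\oplus R^r(-2)$ as $R^r$-bimodules. So $B_JB_IB_KB_IB_J$ and $B_JB_IB_J$ are sums of shifts of $X$ and of $Y$, and
\[[X]=b_Jb_Ib_Kb_Ib_J/[2]^4,\qquad[Y]=b_Jb_Ib_J/[2]^2.\]
As $b_K=b_sb_u$, we have $b_Ib_Kb_I=[2]\,b_Ib_ub_I$. We first compute this product.

Let $a$ run over $1,t,st,tst,stst$. Then $b_I=\sum_av^{4-\ell(a)}H_ab_s$, and the elements $au$ are the minimal representatives of the cosets in $W_IuW_I/W_I$. Since $b_s$ commutes with $H_u$,
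\[b_IH_ub_I=[2]\sum_av^{4-\ell(a)}H_{au}b_I=[2]\sum_{w\in W_IuW_I}v^{10-\ell(w)}H_w.\]
Using $b_u=H_u+v$, $b_I^2=[2][5]b_I$ and $v[5]=v^5+[4]$, we obtain
\[\frac{b_Ib_ub_I}{[2]}=\sum_{w\in W_I\cup W_IuW_I}v^{10-\ell(w)}H_w\;+\;[4]\,b_I.\]
The sum on the right is bar-invariant, because the other two terms are. So it equals $b_d$, where $d$ is the longest element of $W_IuW_I$. This element has length $10$, and $\DL(d)=\DR(d)=I$. Therefore
\[[X]=z+[4]\,[Y],\qquad z=b_Jb_db_J/[2]^2.\]

It remains to study $b_Jb_yb_J/[2]^2$ for $y\in\{w_I,d\}$. Since $b_J=b_tb_ub_t-b_t$, this element equals
\[(b_tb_u-1)\,b_y\,(b_ub_t-1).\]
Suppose that $h$ is flat and that its constituents have length at most $13$ and right descent set $I$. Then $hb_u$ is flat. Its constituents have length at most $14$, so they differ from $w_0$. They have right descents $s$ and $u$, because $b_s$ and $b_u$ commute, and hence they do not have right descent $t$. So $hb_ub_t$ is flat, and so is $h(b_ub_t-1)$.

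Apply this to $h=b_y$. The constituents of the result have length at most $12$ and left descent set $I$, so the same argument can be applied on the left. Thus $b_Jb_yb_J/[2]^2$ is flat, with constituents of length at most $14$. By (K1), their left and right descent sets contain $J$, and hence equal $J$.
\end{proof}

\subsection{Removing the highest shift}
The summands of $X$ with shift $3$ are the only obstacle to Proposition~\ref{pro:key}. We show that the move $G$ kills them. Put
\[\Theta=R^s\otimes_{R^K}R^s,\qquad\Delta=\alpha_u\otimes1+1\otimes\alpha_u\in\Theta.\]
The element $\Delta$ commutes with $R^s=R^K\oplus R^K\alpha_u$. Hence $1\mapsto\Delta$ defines a map of $R^I$-bimodules $R^I\to\Theta$, of degree $2$. Inserting it in the middle of $Y$ gives a map of degree zero
\[\delta\colon Y(3)\longrightarrow X.\]

\begin{lemma}\label{lem:kill}
The map $\delta$ is a split injection, and $Gj\delta=0$.
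\end{lemma}

\begin{proof}
The extension $R^I\subset R^s$ is Frobenius, with trace $\partial=\partial_s\partial_t\partial_s\partial_t$ of degree $-8$. The linear form $\alpha_u$ lies in $R^s$ but not in $R^I$. So it is nonzero modulo the ideal of $R^s$ generated by the elements of $R^I$ of positive degree. Consequently there is $h\in R^s$ of degree $6$ with $\partial(\alpha_uh)=1$. The map $f\otimes g\mapsto\frac12\partial(fgh)$ is a map of $R^I$-bimodules $\Theta\to R^I$ which sends $\Delta$ to $1$. It induces a retraction of $\delta$.

The image of $j\delta$ is spanned by tensors whose factor in the central $B_{tut}$ is
\[1\otimes\alpha_u\otimes1\otimes1+1\otimes1\otimes\alpha_u\otimes1.\]
For any $g\in R$ we have $\alpha_u\partial_u(g)+\partial_u(\alpha_ug)=2g$. So by \eqref{eq:p}, the map $p_{tut}$ sends this factor to $\sum_j\partial_t(2\,\partial_tc_j)\otimes c_j^*=0$.
\end{proof}

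\begin{proof}[Proof of Proposition~\ref{pro:key}]
Write $X=\delta(Y(3))\oplus U$. By Lemmas~\ref{lem:sweep} and~\ref{lem:kill}, the map $\tau=Gjq$ factors through $U$. By Lemma~\ref{lem:class},
\[[U]=z+(v+v^{-1}+v^{-3})\,[Y],\]
and (S1) shows that the summands of $U$ are as claimed.
\end{proof}

\section{Proofs of the theorems on bimodules}\label{sec:proofs}

\subsection{Degrees of morphisms}
The next lemma and the first part of the one after it hold for any finite $W$.

\begin{lemma}\label{lem:top}
Let $\phi\colon B_{\expr w}\to B_{\expr w'}$ be a rex morphism for $w_0$. If $\phi$ is a sum of maps factoring through shifts of $B_{w_0}$, then $\phi=E_{\expr w,\expr w'}$.
\end{lemma}

\begin{proof}
The bimodule $B_{w_0}=B_S$ is generated by $1\otimes1$, in degree $-\ell(w_0)$. This is the lowest degree of $B_{\expr w'}$, and $1^\otimes$ spans it. So $\Hom(B_S(n),B_{\expr w'})$ is zero for $n>0$ and is spanned by $\iota_{\expr w'}$ for $n=0$. By duality, $\Hom(B_{\expr w},B_S(n))$ is zero for $n<0$ and is spanned by $p_{\expr w}$ for $n=0$. Hence $\phi$ is a scalar multiple of $E_{\expr w,\expr w'}$. Both maps preserve $1^\otimes$, so the scalar is $1$.
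\end{proof}

\begin{lemma}\label{lem:cost}
Suppose that $\Hom(B_x(a),B_y(b))\neq0$.
\begin{enumerate}
\item We have $b\ge a$, and $b\ge a+1$ if $x\neq y$.
\item In type $H_3$, if $\{\DR(x),\DR(y)\}=\{I,J\}$ or $\{\DL(x),\DL(y)\}=\{I,J\}$, then $b\ge a+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from (S2), since $h_{z,x}\in v\mathbb Z[v]$ for $z\neq x$. For the second, suppose that $b=a+1$. By (S2), after exchanging the names of $x$ and $y$ if necessary, $x<y$ and $\mu(x,y)\ne0$. We treat right descents; left descents are symmetric. If $\DR(x)=J$ and $\DR(y)=I$, then $y=xs$ by (K2). Since $u\in\DR(x)$ commutes with $s$, we get $u\in\DR(y)$, a contradiction. If $\DR(x)=I$ and $\DR(y)=J$, then $y=xu$, and in the same way $s\in\DR(y)$, again a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
By Proposition~\ref{pro:key} and (S3), the segment $s\overline\tau$ factors through $B_s\otimes_R\DD U$, and the segment $\tau s$ factors through $U\otimes_RB_s$. If $\DL(w)=\DR(w)=J$, then $b_sb_w$ and $b_wb_s$ are flat. Using (K1) and $b_sb_u=b_ub_s$, we conclude that:
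\begin{itemize}
\item each summand $B_x(a)$ of $B_s\otimes_R\DD U$ has $a\ge-1$, $\DL(x)\supset K$ and $\DR(x)\supset J$;
\item each summand $B_z(c)$ of $U\otimes_RB_s$ has $c\le1$, $\DL(z)\supset J$ and $\DR(z)\supset K$.
\end{itemize}

Suppose first that the $10$-valent vertex acts on the last five letters. It factors through a bimodule $B_{\expr m}\otimes_RB_I$, whose summands $B_y(b)$ have $\DR(y)\supset I$. So $\phi$ is a sum of composites
\[B_{\expr w}\longrightarrow B_x(a)\longrightarrow B_y(b)\longrightarrow B_z(c)\longrightarrow B_{\expr w'}.\]
Consider a nonzero composite in which none of $x,y,z$ is $w_0$. Their right descent sets are then $J,I,K$. Lemma~\ref{lem:cost} gives $b\ge a+2$ and $c\ge b+1$. Hence $c\ge a+3\ge2$, which contradicts $c\le1$.

If the vertex acts on the first five letters, then $\DL(y)\supset I$. In a nonzero composite avoiding $w_0$ the left descent sets are $K,I,J$. So $b\ge a+1$ and $c\ge b+2$, and we reach the same contradiction.

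In both cases every nonzero composite passes through a shift of $B_{w_0}$, and Lemma~\ref{lem:top} completes the proof.\qed

\subsection{Proof of Theorem~\ref{th:C}}
Put $\ell=\ell(w_0)$; we may assume that $\ell>0$. Let $B_x(n)$ be a summand of $B_{\expr w}$, where $\expr w$ is a reduced expression of $w_0$. By (K1), the last letter of $\expr w$ lies in $\DR(x)$; in particular $x\neq1$. Comparing lowest degrees gives $n\le\ell-\ell(x)$, and duality gives the same bound for $-n$. Thus $|n|\le\ell-1$.

Decompose every Bott--Samelson bimodule on the path into indecomposables. The rex morphism becomes a sum of composites
\[B_{x_0}(n_0)\longrightarrow B_{x_1}(n_1)\longrightarrow\dots\longrightarrow B_{x_k}(n_k).\]
Consider a nonzero composite with no $x_i$ equal to $w_0$. The element $x_i$ cannot be constant along a full path, since it would then have every simple reflection as a right descent. By Lemma~\ref{lem:cost}(1), the shift never decreases, and it increases along each full path. So $n_k-n_0\ge2\ell$, which is impossible. Now apply Lemma~\ref{lem:top}.\qed

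\begin{remark}
The proof of Theorem~\ref{th:main} also applies to the geometric realization of $B_3$, where $m_{st}=4$. There one takes $\expr c=tu\;sts\;ut$ and $\tau=\sigma$. The map $\sigma$ factors through the analogue of $Y$, whose class is flat, so nothing has to be removed. The term $[4]\,[Y]$ of Lemma~\ref{lem:class} is what makes the extra move $G$ necessary for our argument in type $H_3$.
\end{remark}

\section{Categorification consequences}\label{sec:con}

\subsection{Other $H_3$ realizations}
We pass to other realizations by base change, as in \cite[\S5.1]{Nec26}.

\begin{proposition}\label{pro:base}
For a balanced realization of $H_3$ over a commutative domain $\Bbbk$, with nonzero simple roots, the identities \eqref{eq:rel1}--\eqref{eq:rel3} hold after applying $\tL$. The matrix of $\tL(\gamma)$ is \eqref{eq:matrix} with $L=S$.
\end{proposition}

\begin{proof}
The Cartan matrix of a balanced realization is
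\[\begin{pmatrix}2&-\rho&0\\-\rho&2&-1\\0&-1&2\end{pmatrix},\qquad\rho^2=\rho+1;\]
see \cite{Haz26}. Let $\varphi=(1+\sqrt5)/2$, and let $A$ be obtained from $\mathbb Z[\varphi][\alpha_s,\alpha_t,\alpha_u]$ by inverting all roots. By \eqref{eq:matrix}, the matrices of rex morphisms in the geometric realization have entries in $A$. All roots of the given realization are nonzero, being $W$-translates of the simple ones. So $\varphi\mapsto\rho$, $\alpha_r\mapsto\alpha_r$ defines a $W$-equivariant homomorphism $A\to Q$. It carries these matrices to the corresponding matrices of the given realization. Apply it to the identities of Corollary~\ref{cor:rel} and Lemma~\ref{lem:matrix}.
\end{proof}

Together with Corollary~\ref{cor:rel}, this proves Theorem~\ref{th:A}.

\subsection{Completion of the diagrammatic presentation}
It remains to see that our relation is strong enough. Let $\Gamma$ be the cubical complex whose vertices are the reduced expressions of $w_0\in H_3$, and whose cubes are given by sets of pairwise disjoint braid moves, commutations included.

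\begin{lemma}\label{lem:gen}
The group $\pi_1(\Gamma,\expr y)$ is infinite cyclic, generated by $\gamma$.
\end{lemma}

\begin{proof}
Consider the permutohedron of $H_3$, with a generic linear functional that orients its edges by the weak order. Its monotone edge paths from bottom to top are the vertices of $\Gamma$, and its cellular strings of proper faces are the cubes of $\Gamma$. By \cite{BKS94}, the complex of cellular strings of a $d$-dimensional polytope is homotopy equivalent to the $(d-2)$-sphere. Hence $\pi_1(\Gamma,\expr y)\cong\mathbb Z$.

Count the moves $ststs\to tstst$ on the first five letters of a path with sign $+1$, and their inverses with sign $-1$. This count vanishes on the boundaries of squares, so it defines a homomorphism $\pi_1(\Gamma,\expr y)\to\mathbb Z$. In $\gamma$ only $T_{32}$ is counted. Thus $\gamma$ has value $\pm1$ and is a generator.
\end{proof}

Now let $W$, $\mathfrak h$ and $\Hec_{BS}(W)$ be as in Corollary~\ref{cor:B}.

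\begin{lemma}\label{lem:lower}
In $\Hec_{BS}(W)$, the difference of any two rex morphisms with the same source and target is a linear combination of morphisms
\begin{equation}\label{eq:lower}
\beta_2\circ(1-\overline TT)\circ\beta_1,
\end{equation}
where $\beta_1,\beta_2$ are rex morphisms and $T$ is a single braid move.
\end{lemma}

\begin{proof}
Work modulo the span of the morphisms \eqref{eq:lower}, which is stable under composition with rex morphisms. Then $T$ and $\overline T$ are mutually inverse, so rex morphisms define a functor on the fundamental groupoid of the graph of reduced expressions. The cycles of this graph are generated by the squares of disjoint moves and by the cycles which come from longest elements of finite parabolic subgroups of rank three \cite[Chapter~2]{Ron89}. The squares act trivially by the interchange law. The cycles of types other than $H_3$ act trivially by the relations of \cite{EW16}. In type $H_3$, the morphism $\gamma$ is invertible and idempotent, so it is the identity. By Lemma~\ref{lem:gen}, all cycles of type $H_3$ then act trivially.
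\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
By \cite{EW23}, localization respects all the relations other than those of type $H_3$, and by Proposition~\ref{pro:base} it respects $\gamma^2=\gamma$. So $\Lambda$ is well defined. The images of the double leaves are linearly independent by their triangularity \cite[Propositions~6.6 and~6.9]{EW16}. This proves (1).

Elias and Williamson prove in \cite[\S7]{EW16}, for a Demazure surjective realization, that the double leaves span. Their proof is written for an $H_3$ relation with unspecified lower terms. What it requires of the three-color relations is that two rex morphisms with the same source and target agree modulo lower terms. Lemma~\ref{lem:lower} provides this, and with lower terms of the same kind as in the other types: each is a rex morphism in which one doubled vertex has been replaced by the non-identity part of a Jones--Wenzl projector. So the double leaves span. Their images are linearly independent, hence they form a basis and $\Lambda$ is faithful. Every identity which holds after localization, including the expansions of \cite{Nec26,San26}, therefore holds in $\Hec_{BS}(W)$. This proves (2), and (3) follows from (2) by \cite[Corollary~6.26]{EW16}.
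\end{proof}

\begin{remark}
Corollary~\ref{cor:B} remains true, with the same proof, if \eqref{eq:rel2} is imposed in place of $\gamma^2=\gamma$. Indeed, modulo the morphisms \eqref{eq:lower} we may cancel $\tau s$ and $s\overline\tau$. What remains says that $\gamma_{[9,40]}$, a conjugate of $\gamma$, is the identity.
\end{remark}

\end{document}
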